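\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}

\newcommand{\lra}{\longrightarrow}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PL}{\mathbb{P}^1}
\newcommand{\PP}{\mathbb{P}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Yt}{Y_{\mathrm{tac}}}
\newcommand{\br}[1]{\langle #1\rangle}
\newenvironment{pf}{\textit{Proof:}}{\hfill$\Box$\par}

\begin{document}

\title{A Short Enumeration of Genus-Two Plane Curves\\
with a Fixed Complex Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The recursion of \cite{KM} and \cite{RT} determines the number $N_d$ of rational
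plane curves of degree $d$ through $3d-1$ general points. One would like to
express counts of curves of higher genus with a prescribed complex structure in
terms of these numbers. In genus one this was done by Ionel~\cite{I} with
symplectic methods and by Pandharipande~\cite{P} with a degeneration of the
domain. Cela and Koyama~\cite{CK} have recently given a tropical proof.

This paper concerns genus two. Let $N_{2,d}$ be the number of irreducible plane
curves of degree $d$ through $3d-2$ general points whose normalization is a given
general curve of genus two. Katz, Qin, and Ruan~\cite{KQR} studied $N_{2,d}$ by
the method of~\cite{P}. The correct formula is due to Zinger, who proved it
twice. In~\cite{Z1} he compares $N_{2,d}$ with a symplectic invariant;
see~\cite{BMT} for an extension to del Pezzo surfaces. In~\cite{Z2} he completes
the argument of~\cite{KQR}, which had missed a contribution from tacnodal curves.
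We give a simpler proof.

\begin{thm}[Zinger]
\label{main_thm}
For all $d\ge1$,
$$N_{2,d}=3(d^2-1)N_d+\frac12\sum_{d_1+d_2=d}
\Big(d_1^2d_2^2+28-16\frac{9d_1d_2-1}{3d-2}\Big)
\binom{3d-2}{3d_1-1}d_1d_2N_{d_1}N_{d_2}.$$
\end{thm}

Let $K_d$ and $T_d$ be the numbers of cuspidal and of tacnodal rational curves of
degree $d$ through the $3d-2$ points. We obtain the theorem from the identity
\begin{equation}
\label{main_e}
N_{2,d}=4T_d+d(d-3)K_d+4Q_d,
\end{equation}
where
$$Q_d=\frac12\sum_{d_1+d_2=d}\binom{d_1-1}{2}\binom{d_2-1}{2}
\binom{3d-2}{3d_1-1}d_1d_2N_{d_1}N_{d_2}.$$
Here are its first nonzero cases. The last column agrees with~\cite{Z2}.

\begin{center}
\begin{tabular}{||c|r|r|r|r||}
\hline\hline
$d$& $T_d$& $K_d$& $Q_d$& $N_{2,d}$\\
\hline
4& 1,296& 2,304& 0& 14,400\\
5& 499,680& 435,168& 0& 6,350,400\\
6& 271,751,040& 156,153,600& 8,339,760& 3,931,128,000\\
\hline\hline
\end{tabular}
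\end{center}

In \cite{KQR} and \cite{Z2}, limits are taken in the space of stable maps. This
leads to twenty types of domain, and one has to decide which maps with contracted
components can be smoothed. We instead take the limit of the image curves and
normalize the resulting surface, so that nothing is contracted. We let the
genus-two curve degenerate to a general irreducible curve with two nodes. The
normalized surface then turns out to be a double cover of a family of lines, and
its six branch points leave only three possibilities for it. One has the
two-nodal curve as its central fiber, and the other two have a tacnodal curve.
Maps from these curves are unobstructed, so every limit counts exactly once.

Several ingredients come from earlier work. Degenerating the domain is the method
of~\cite{P} and~\cite{KQR}. Ran \cite[Section~3]{R} also approaches the genus-two
count through maps from $\PL$ that identify pairs of points with a fixed
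cross-ratio. The role of tacnodal curves was found by Zinger, and the use of a
tacnodal curve as an unobstructed domain appears in~\cite{Z2}, where it is
credited to de~Jong. Limits by normalization are those of Alexeev and
Knutson~\cite{AK}. Computing the degree of a cross-ratio from its zeros is the
idea behind Kontsevich's recursion. The formulas for $K_d$ and $T_d$ are known,
see \cite{DH1} and~\cite{V}, but we include short proofs. No result of
\cite{KQR}, \cite{Z1}, or~\cite{Z2} is used.

Section~\ref{setup_sec} fixes notation and lists the facts about rational curves
that we quote. In Section~\ref{comp_sec} we state three propositions and deduce
Theorem~\ref{main_thm} from them. They are proved in Sections~\ref{deg_sec}
and~\ref{zero_sec}.

\section{Notation and Setup}
\label{setup_sec}

We work over $\CC$. Since $N_1=N_2=1$ and $N_3=12$, both sides of the formula in
Theorem~\ref{main_thm} vanish for $d\le3$. So assume $d\ge4$. Put $n=3d-2$ and
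$\delta_e=\binom{e-1}{2}$, and fix a general $q=(q_1,\ldots,q_n)\in(\PP)^n$.
Cusps and tacnodes are the singularities $y^2=x^3$ and $y^2=x^4$.

Call an effective divisor of degree $d$ in $\PP$ \emph{admissible} if it contains
all the $q_i$ and all its components are rational. We use three standard facts.
For (R2), which is due to Diaz and Harris, see the first sections of \cite{DH1}
and~\cite{DH2}. The other two follow from dimension counts and the
Kleiman--Bertini theorem, as in~\cite{FP}.

(R1) An irreducible rational curve of degree $e$ contains at most $3e-1$ of the
$q_i$. Hence an admissible curve is reduced and has at most two components. Those
with two components are nodal and finite in number.

(R2) All but finitely many irreducible admissible curves are nodal. Each of the
others has exactly one singular point that is not a node, and this point is a
cusp, a tacnode, or an ordinary triple point.

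(R3) Let $B\subset\overline{\mathfrak M}_{0,n}(\PP,d)$ be the fiber of the
evaluation map over $q$, with universal curve $\pi\colon S\lra B$ and universal
map $f\colon S\lra\PP$. Then $B$ is a smooth projective curve, $S$ is a smooth
surface, and $f$ maps each fiber of $\pi$ finitely and birationally onto an
admissible curve. Apart from finitely many nodal curves with a node at some
$q_i$, each irreducible admissible curve is the image of exactly one fiber. An
admissible curve with components of degrees $d_1$ and $d_2$ is the image of
$d_1d_2$ singular fibers, one for each point where the components meet.

Thus the sum of a symmetric function $g(d_1,d_2)$ over the singular fibers of
$\pi$ is
$$\br{g}=\frac12\sum_{d_1+d_2=d}g(d_1,d_2)\binom{3d-2}{3d_1-1}d_1d_2N_{d_1}N_{d_2}.$$
In particular, $Q_d=\br{\delta_{d_1}\delta_{d_2}}$. We write
$$H=f^*\cO_{\PP}(1),\qquad \omega=\omega_{S/B},\qquad
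\beta=H\cdot\omega,\qquad \Delta=\br{1}.$$

If $Y$ is an integral projective curve of arithmetic genus two, a \emph{solution
on $Y$} is a morphism $Y\lra\PP$ that is birational onto a curve of degree $d$
containing all the $q_i$. Let $M(Y)$ be the number of solutions. We do not divide
by automorphisms. A general smooth curve $C$ of genus two has exactly two
automorphisms, so $M(C)=2N_{2,d}$.

The double cover of $\PL$ branched along an effective divisor of degree six has
arithmetic genus two. Over a point of multiplicity $k$ it has local equation
$y^2=x^k$. Let $Y_\lambda$ and $\Yt$ be the covers branched along
$$2[0]+2[1]+[\lambda]+[\infty]\qquad\hbox{and}\qquad[0]+[1]+4[\infty],$$
respectively. Both are integral and rational. The curve $\Yt$ has one tacnode.
The curve $Y_\lambda$ has two nodes, whose preimages in the normalization
$w^2=x-\lambda$ are $w=\pm\sqrt{-\lambda}$ and $w=\pm\sqrt{1-\lambda}$. The
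cross-ratio of these four points varies with~$\lambda$. We take the pair
$(\lambda,q)$ to be general, so that each is general with respect to the other.

\section{Computation of the Number $N_{2,d}$}
\label{comp_sec}

\begin{prp}
\label{deg_prp}
$2N_{2,d}=M(Y_\lambda)+2M(\Yt)$, and $M(\Yt)=4T_d$.
\end{prp}

This is the degeneration step, proved in Section~\ref{deg_sec}. Each node of
$Y_\lambda$ gives rise to one copy of $\Yt$ and so contributes $2T_d$ to
$N_{2,d}$. This matches the term $6T_d$ in~\cite{Z2}, where the limit curve has
three nodes.

\begin{prp}
\label{nodal_prp}
$M(Y_\lambda)=4(\delta_d-1)K_d+8Q_d$.
\end{prp}

\begin{prp}
\label{class_prp}
$N_d+d\beta=\br{d_1d_2}$, and
$$K_d=3N_d+3\beta-2\Delta,\qquad T_d=(3d-11)N_d+(d-9)\beta+4\Delta.$$
\end{prp}

These two propositions concern only the family $S\lra B$. They are proved in
Section~\ref{zero_sec}.

We now deduce Theorem~\ref{main_thm}. Since $2(\delta_d-1)=d(d-3)$,
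Propositions~\ref{deg_prp} and~\ref{nodal_prp} give~\eqref{main_e}. Write
$m=d_1d_2$. Then
$$4\delta_{d_1}\delta_{d_2}=(m-d+1)(m-2d+4)=m^2-(3d-5)m+2(d-1)(d-2).$$
Substituting this and Proposition~\ref{class_prp} into \eqref{main_e}, we get
\begin{equation}
\label{sum_e}
N_{2,d}=3(d^2-1)N_d+\br{m^2+20}-36(N_d+\beta).
\end{equation}
The recursion of \cite{KM} and \cite{RT}, symmetrized in $d_1$ and $d_2$, reads
$$3(d-1)(3d-2)N_d=\br{(3d+6)m-2d^2}.$$
Since $d(N_d+\beta)=(d-1)N_d+\br{m}$, it follows that
$$36(N_d+\beta)=\Big\langle\frac{144m-24d}{3d-2}\Big\rangle
=\Big\langle16\frac{9m-1}{3d-2}-8\Big\rangle.$$
With this, \eqref{sum_e} is the formula of Theorem~\ref{main_thm}.

\section{Proof of Proposition~\ref{deg_prp}}
\label{deg_sec}

\subsection{Solutions on Singular Curves}

\begin{lmm}
\label{lift_lmm}
Let $\cY$ be a flat projective family over $R=\CC[[t]]$ with smooth generic fiber
and with central fiber $Y=Y_\lambda$ or $Y=\Yt$. Every solution on $Y$ extends
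uniquely to a morphism $\cY\lra\PP$ that is a solution on the generic fiber.
\end{lmm}

\begin{pf}
Let $\mu\colon Y\lra\PP$ be birational onto a curve of degree $d$. Since
$d>2=\deg\omega_Y$, we have $H^1(Y;\mu^*\cO(1))=0$. The Euler sequence and
Riemann--Roch then give
$$H^1(Y;\mu^*T\PP)=0,\qquad h^0(Y;\mu^*T\PP)=3d-2=n.$$
Hence the scheme of morphisms from the fibers of $\cY$ to $\PP$ is smooth over
$R$ at $\mu$, of relative dimension~$n$; see \cite[Section~II.1]{K}. Let $\cH$
parametrize such maps together with $n$ smooth points $p_i$ of the domain. Its
central fiber is smooth of dimension $2n$ and depends only on~$Y$. By generic
smoothness on this fiber, the evaluation map $\cH\lra(\PP)^n_R$ is \'etale at
every point of the central fiber that lies over~$q$.

The tuples in $\mu(Y)^n$ that include a singular point of $\mu(Y)$ sweep out a
set of dimension less than $2n$ as $\mu$ varies. So if $\mu$ is a solution, each
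$q_i$ is a smooth point of $\mu(Y)$. Any extension $\cY\lra\PP_R$ of $\mu$ is
then a closed embedding over a neighborhood of the point $q_i$ of the central
fiber. In particular it is birational onto its image, and if the image contains
the constant section $q_i$, that section lifts to a unique section~$p_i$. The
lemma now follows from Hensel's lemma.
\end{pf}

\begin{lmm}
\label{partial_lmm}
Let $Y$ be a partial normalization of an irreducible admissible curve $X$.
Suppose $Y$ has arithmetic genus two and no point with three branches. Then $Y$
is Gorenstein, and $|\omega_Y|$ presents it as a double cover of $\PL$ whose
branch divisor has multiplicities
$$(2,2,1,1),\qquad(3,2,1),\qquad\hbox{or}\qquad(4,1,1).$$
The last case occurs if and only if $X$ is tacnodal and $Y$ is its normalization
at the nodes.
\end{lmm}

\begin{pf}
The partial normalizations of $y^2=x^k$ are the curves $y^2=x^{k-2j}$. A point of
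$Y$ with at most two branches that lies over an ordinary triple point is smooth
or a node. So by (R2) and the genus, the singularities of $Y$ are two nodes, or a
cusp and a node, or one tacnode lying over a tacnode of~$X$. These are planar, so
$Y$ is Gorenstein. The canonical system of an integral Gorenstein curve of
positive arithmetic genus has no base points \cite[Section~1]{H}. Here it is a
pencil of degree two, and the singularities of $Y$ determine the multiplicities
of the branch divisor.
\end{pf}

A double cover of type $(4,1,1)$ is isomorphic to $\Yt$. By
Lemma~\ref{partial_lmm}, the images of the solutions on $\Yt$ are therefore
exactly the $T_d$ tacnodal admissible curves, and two solutions with the same
image differ by an automorphism of~$\Yt$. An automorphism acts on the canonical
$\PL$ and preserves the branch divisor. In terms of the equation $y^2=x(x-1)$, it
sends $(x,y)$ to $(x,\pm y)$ or $(1-x,\pm y)$. Thus $M(\Yt)=4T_d$.

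\subsection{The Three Models}

For general $a,b\in\CC$, let $C$ be the genus-two curve over $\CC((t))$ given by
\begin{equation}
\label{family_e}
y^2=x(x-at)(x-1)(x-1-bt)(x-\lambda).
\end{equation}
At $t=1$ this equation defines a general curve of genus two. Hence $C$ has
$2N_{2,d}$ solutions over the algebraic closure of $\CC((t))$. Choose $r$ so that
all of them are defined over $\KK=\CC((t^{1/r}))$, and put $R=\CC[[t^{1/r}]]$.

We use three coordinates on $\PL_\KK$. The table shows the limits at $t=0$ of the
six branch points of $C$ in each of them.
$$\begin{array}{l|cccccc}
&0&at&1&1+bt&\lambda&\infty\\
\hline
x_0=x&0&0&1&1&\lambda&\infty\\
x_1=x/(at)&0&1&\infty&\infty&\infty&\infty\\
x_2=(x-1)/(bt)&\infty&\infty&0&1&\infty&\infty
\end{array}$$
Rewrite \eqref{family_e} in the variables $(x_0,y)$, $(x_1,y/(at))$, and
$(x_2,y/(bt))$. This gives three double covers $\cC_0,\cC_1,\cC_2$ of $\PL_R$,
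with generic fiber $C$ and central fibers $Y_\lambda,\Yt,\Yt$. They are normal,
since the central fibers are reduced. They are different models of $C$, since the
function $x$ is nonconstant on the first central fiber, equal to $0$ on the
second, and equal to $1$ on the third.

\begin{lmm}
\label{model_lmm}
Let $\mu$ be a solution on $C$. For exactly one $i\in\{0,1,2\}$, $\mu$ extends to
a morphism $\cC_i\lra\PP$ that is a solution on the central fiber.
\end{lmm}

\begin{pf}
Let $\cX\subset\PP_R$ be the closure of $\mu(C)$, and let $\cY$ be its
normalization. The generic fiber of $\cY$ is $C$. Denote the central fibers by
$X$ and~$Y$. If $\mu$ extends to $\cC_i$ as in the statement, then $\cC_i\lra\cX$
is finite and birational, so $\cC_i=\cY$. This proves uniqueness. For existence,
we show that $Y\lra X$ is birational and that $\cY$ is one of the~$\cC_i$.

(1) Resolve the singularities of $\cC_0$, which lie at the nodes of $Y_\lambda$,
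by chains of rational curves. Then blow up points until we reach a regular
surface $\cZ$ that maps to $\cY$ and whose central fiber has smooth components.
All these components are rational. Their dual graph $G$ is obtained from a figure
eight by subdividing edges and attaching trees.

It follows that $X$ is admissible, and so reduced by (R1). Thus $\cY\lra\cX$ is
an isomorphism over the generic points of~$X$. Since $\cY$ is normal, $Y$ has no
embedded points. Hence $Y$ is a partial normalization of~$X$. It is connected,
and has arithmetic genus two by flatness.

(2) Suppose $X$ is reducible. By (R1), $Y$ is then one of finitely many nodal
curves that depend only on~$q$. By the uniqueness of stable limits, its
stabilization is $Y_\lambda$. This is impossible for general~$\lambda$. So $X$
and $Y$ are irreducible.

Suppose $Y$ has a point with three branches. By Zariski's main theorem, the
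preimage of this point in $\cZ$ is connected. It meets the proper transform of
$Y$ in three points. So some vertex $v$ of $G$ is joined by three edges to one
connected component of $G-v$. A subdivided figure eight with trees attached has
no such vertex. Therefore Lemma~\ref{partial_lmm} applies to~$Y$.

(3) The sheaf $\omega_{\cY/R}$ is thus invertible. On each fiber it has a
two-dimensional space of sections, which generate it. It defines a double cover
$\cY\lra\PL_R$ extending the hyperelliptic map of~$C$. By
Lemma~\ref{partial_lmm}, some three of the six branch points have distinct limits
in this~$\PL_R$.

These three points also have distinct limits in one of the coordinates $x_i$.
Indeed, by the table we can take $i=1$ if they include $0$ and $at$, $i=2$ if
they include $1$ and $1+bt$, and $i=0$ otherwise. Any three sections of $\PL_R$
with distinct limits can be moved to $0,1,\infty$ by $PGL_2(R)$, so $x_i$ is a
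coordinate on our $\PL_R$. Both $\cY$ and $\cC_i$ are the normalization of this
$\PL_R$ in the function field of~$C$. Hence $\cY=\cC_i$.
\end{pf}

By Lemmas~\ref{lift_lmm} and~\ref{model_lmm}, passing to the limit is a bijection
from the solutions on $C$ to the disjoint union of the sets of solutions on the
three central fibers. This proves Proposition~\ref{deg_prp}.

\section{Proof of Propositions~\ref{nodal_prp} and~\ref{class_prp}}
\label{zero_sec}

\subsection{The Double Points}

\begin{lmm}
\label{local_lmm}
In suitable analytic coordinates $t$ on $B$ and $(t,u)$ on $S$, and coordinates
on $\PP$ depending on $t$, the map $f$ is given by\\
(1) $u\mapsto(u^2,u^3-tu)$ near the preimage of a cusp;\\
(2) $u\mapsto(u,0)$ and $u\mapsto(u,u^2-t)$ near the two preimages of a tacnode.
\end{lmm}

\begin{pf}
We first obtain these forms over an open subset of $\mathfrak M_{0,n}(\PP,d)$,
with some function $s$ in place of~$t$. In case (1), the Morse lemma with
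parameters makes the first coordinate~$u^2$. Write the second as
$g(u^2)+u\,h(u^2)$. The function $h$ has a simple zero $s$, so we can subtract
$g$ and divide by a unit. In case (2), straighten the first branch and apply the
Morse lemma to the function whose graph is the second.

A first-order deformation of the map is a section of $f^*T\PP$ on $\PL$. Let
$\nu$ be its second component. The corresponding derivative of $-s$ is $\nu'(0)$
in case (1), and the difference of the values of $\nu$ at the two points in
case~(2). As $f^*T\PP$ is a quotient of $\cO(d)^{\oplus3}$, its sections take
arbitrary values on any subscheme of length two. So $ds\neq0$. Since $q$ is a
regular value of the evaluation map on the cuspidal or tacnodal locus $\{s=0\}$,
the curve $B$ is transverse to this locus. We take $t=s|_B$.
\end{pf}

At the node of a singular fiber, $\pi$ has the form $t=uv$. There $f$ is a local
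isomorphism, since it maps the two branches of the fiber to transverse branches.
Hence $(\pi,f)\colon S\lra B\times\PP$ is an immersion away from the cusps.

Let $D$ be the normalization of the closure of
$$\big\{(z_1,z_2)\in S\times_BS:\ z_1\neq z_2,\ f(z_1)=f(z_2)\big\}.$$
By the above, the points of the curve $D$ are of three kinds.\\
(D1) At a pair of transverse branches, $z_1\ne z_2$ and $D\lra B$ is \'etale.\\
(D2) Each cusp gives one point, near which $t=u^2$ and $(z_1,z_2)=(u,-u)$.\\
(D3) Each tacnode gives two points, one for each ordering of the branches. Near
them $t=u^2$, and $z_1,z_2$ are the points with coordinate $u$ on the two
branches.

\subsection{The Degree of the Cross-Ratio}

We prove Proposition~\ref{nodal_prp}. Consider the quadruples of distinct points
$z_1,\ldots,z_4$ on a smooth fiber of $\pi$ such that $f(z_1)=f(z_2)$ and
$f(z_3)=f(z_4)$. Let $\Gamma$ be the normalization of the closure of this set in
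$D\times_BD$. The cross-ratio
$$\chi=\frac{(z_1-z_2)(z_3-z_4)}{(z_1-z_3)(z_2-z_4)}$$
is a morphism $\Gamma\lra\PL$ that does not vanish identically on any component.
A morphism from $Y_\lambda$ is a morphism from $\PL$ that identifies the two
preimages of each node. So the solutions on $Y_\lambda$ correspond to the points
of a general fiber of $\chi$, and $M(Y_\lambda)=\deg\chi$. We count the zeros
of~$\chi$.

On a smooth fiber, $\chi$ can vanish only if $z_1=z_2$ or $z_3=z_4$, that is,
only if one pair is of type (D2). The other pair then lies over one of the
$\delta_d-1$ nodes of the cuspidal curve, in either order. This gives
$4(\delta_d-1)$ points of $\Gamma$ for each cuspidal curve. At each of them $u$
is a coordinate on $\Gamma$, and $\chi$ is $u$ times a unit.

On a singular fiber the four points are distinct and away from the node, and
$\Gamma\lra B$ is \'etale. We can compute $\chi$ after blowing down either
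component of the fiber. If some component contains neither $\{z_1,z_2\}$ nor
$\{z_3,z_4\}$, blow it down. The numerator of $\chi$ stays nonzero, so
$\chi\neq0$. Otherwise each component contains one of the two pairs. After
blowing down the component containing $z_1$ and $z_2$, the difference $z_1-z_2$
vanishes to first order in $t$, and the other three factors are units. A fiber of
type $(d_1,d_2)$ carries $2\cdot2\delta_{d_1}\cdot2\delta_{d_2}$ such quadruples.

All the zeros are simple, so $\deg\chi=4(\delta_d-1)K_d+8Q_d$.

\subsection{Cusps and Tacnodes}

We prove Proposition~\ref{class_prp}.

(1) Counting the preimages under $f$ of one more general point gives $H^2=N_d$.
The surface $S$ is a $\PL$-bundle blown up at $\Delta$ points, so
$\omega^2=-\Delta$. In each singular fiber choose a component $E$ and call its
degree~$d_1$. The class $2H+d\omega+\sum(d_1-d_2)E$ has degree zero on every
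component of every fiber, so it is pulled back from~$B$. Hence
$$4N_d+4d\beta-d^2\Delta=(2H+d\omega)^2=-\br{(d_1-d_2)^2}
=4\br{d_1d_2}-d^2\Delta.$$
This is the first formula.

(2) The derivative $f'$ of $f$ along the fibers is a section of
$\omega\otimes f^*T\PP$. It vanishes at the cusps, where it is $(2u,3u^2-t)\,du$,
and at the nodes of the fibers, where it is $(u,-v)\,du/u$. These are its only
zeros, and they are simple. Thus
$$K_d+\Delta=c_2(\omega\otimes f^*T\PP)=\omega^2+3H\cdot\omega+3H^2
=-\Delta+3\beta+3N_d.$$
This is the second formula.

(3) The image of $S$ in $B\times\PP$ is a divisor. Its class is the sum of $d$
times the class of a line and a class $\alpha$ from $B$, with
$\deg\alpha=H^2=N_d$. For a map $\phi$ from a smooth projective surface to a
smooth threefold $W$, the class of the double-point curve is
$\phi^*\phi_*[S]-\phi^*c_1(TW)+c_1(TS)$; see \cite[Theorem~9.3]{F}. For
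$\phi=(\pi,f)$, the double-point scheme is generically reduced by (D1). So under
either projection, $D$ pushes forward to the class
$$(d-3)H-\omega+\pi^*\alpha.$$
Now $f'(z_1)\wedge f'(z_2)$ is a section of
$z_1^*\omega\otimes z_2^*\omega\otimes z_1^*H^{\otimes3}$ on~$D$. It does not
vanish at points of type (D1). At a point of type (D2) it is
$(2u,2u^2)\wedge(-2u,2u^2)=8u^3$. At a point of type (D3) it is
$\pm(1,0)\wedge(1,2u)=\pm2u$. Therefore
\begin{align*}
3K_d+2T_d&=(2\omega+3H)\cdot\big((d-3)H-\omega+\pi^*\alpha\big)\\
&=(6d-13)N_d+(2d-9)\beta+2\Delta.
\end{align*}
Subtracting $3K_d=9N_d+9\beta-6\Delta$ gives the formula for~$T_d$. This
completes the proof of Proposition~\ref{class_prp}, and of
Theorem~\ref{main_thm}.

\end{document}
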